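# Finite-frequency Andreev orbits and Stokes constants in the unitary Fermi droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-order behavior of the bulk gradient expansion of the large-$N$ unitary Fermi gas in a trap $V=r^p$, for every even $p\ge4$ and with no fitted parameter. An exact identity relates the bulk coefficients to those of the inverted potential, which has no edge. A WKB analysis at fixed Matsubara frequency and angular momentum then expresses the late coefficients through the action of a complex Andreev orbit. We prove that this action has a unique minimum, at zero angular momentum, and that the minimum lies at zero frequency only for $p=4$. For every $p>4$ it is strictly smaller than the zero-energy action recently proposed as the leading Borel singularity. The same analysis gives the growth $\Gamma(2n-5/2)$, the phase of the oscillations and the Stokes constant, the last in closed form for the quartic trap.

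## 1 Introduction

At large particle number $Q$, the trapped unitary Fermi gas forms a superfluid droplet whose grand potential has a gradient expansion with bulk and edge parts [1,2]. With a large number $N$ of flavors, the bulk coefficients can be computed from the Bogoliubov–de Gennes (BdG) operator [3]. One can then ask what controls their growth, as has been done for relativistic large-charge expansions [4] and for derivative expansions of fermion determinants [5].

Beane, Le Borgne, Orlando, Reffert and Schwick [6] addressed this question for $V=r^p$. They attributed the growth to complex Andreev cycles of zero energy and, by assumption, zero angular momentum. These have action

$$A_p^{(0)}=\frac{4\kappa}{p}B\!\left(\tfrac1p,\tfrac32\right)\sin\frac\pi p,\qquad \kappa=\operatorname{Im}\sqrt{1+iy},\tag{1.1}$$

where $y=1.1622\ldots$ is the ratio of gap to chemical potential. They also computed about twenty coefficients for $p=4$ and $p=6$. The shift in the factorial, the phase offset and the Stokes constant were obtained from fits.

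**Setup.** We study the same series, at leading order in $N$ and for $Q/N\sim\epsilon^{-3}\gg1$:

$$\frac{\Omega_{\rm bulk}}{N\mu}\sim\epsilon^{-3}\sum_{n\ge0}a_n\epsilon^{2n}.\tag{1.2}$$

**Results.** The first result is an exact factorization. For $n\geq3$,

$$a_n=\cos\frac{\pi(2n-3)}{p}\;b_n,\tag{1.3}$$

where $b_n$ is the corresponding coefficient for the potential $-V$.

The second concerns the Andreev action $S(\omega,\Lambda)$ at imaginary energy $E=i\omega$ and squared angular momentum $\Lambda$. We prove that it has a unique minimum $A_p=S(\omega_*,0)$, with

$$\omega_*=0,\ \ A_4=A_4^{(0)}\quad(p=4),\qquad\qquad \omega_*>0,\ \ A_p<A_p^{(0)}\quad(p>4).\tag{1.4}$$

The third is the full leading asymptotics,

$$\boxed{\,a_n\simeq(-1)^{n+1}\,C_p\,\cos\frac{\pi(2n-3)}{p}\;\frac{\Gamma(2n-\frac52)}{A_p^{2n}},\qquad C_p=\nu_p\left(\frac2\pi\right)^{3/2}\frac{A_p^{5/2}}{S_\Lambda\sqrt{S_{\omega\omega}}}\,}\tag{1.5}$$

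The subscripts on $S$ denote derivatives at the minimum, $\nu_4=\frac12$, and $\nu_p=1$ for $p>4$. Thus (1.1) locates the leading Borel singularity only for the quartic trap. For the sextic trap we find $A_6=0.93919$ in place of $0.94050$.

Equations (1.3) and (1.4) are proved. Equation (1.5) is a semiclassical derivation rather than a rigorous theorem, and it rests on two assumptions of the kind also made in [6].

- The usual rules of complex WKB analysis apply to the self-consistent BdG problem. Late terms come from Stokes segments, and integrals over channels from their stationary points and endpoints.
- No saddle outside the Andreev family lies closer to the origin of the Borel plane.

Without the second assumption, $A_p$ is still an upper bound on the Borel radius, so the failure of (1.1) for $p>4$ does not depend on it.

Section 2 proves (1.3). Section 3 proves (1.4) and derives (1.5). Section 4 compares the results with the coefficients tabulated in [6], and Section 5 treats optimal truncation. Appendix A contains the expansions from which the numerical constants follow.

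## 2 Large-$N$ fermions in the inverted trap

We measure energies in units of the chemical potential and lengths in units of the cloud radius. From now on $\mu=1-V$ is the local chemical potential, and $\Omega$ is the grand potential per flavor. At large $N$ [3],

$$\Omega=-\tfrac12\operatorname{Tr}|B|,\qquad B=\begin{pmatrix}-h&\sigma\\ \sigma&h\end{pmatrix},\qquad h=-\epsilon^2\Delta-\mu .\tag{2.1}$$

The gap $\sigma=y\mu+O(\epsilon^2)$ makes $\Omega$ stationary.

The following argument works in any odd dimension $d$, and for any homogeneous polynomial $V$ of degree $p$ that is positive away from the origin. By locality and dimensional analysis, the $n$th bulk density is a finite linear combination of terms

$$\mu^{u-1}\prod_{j=1}^k\partial^{m_j}\mu,\qquad \sum_j|m_j|=2n,\qquad u=\tfrac d2+2-n-k,\tag{2.2}$$

with coefficients independent of $V$. The coefficient $a_n$ is the integral of this density over $V<1$, defined by analytic continuation in $u$. Let $b_n$ be the integral of the same density over all space, with $\mu=1+V$.

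The product $P=\prod_j\partial^{m_j}V$ is homogeneous of degree $kp-2n$. For any function $\varphi$ we therefore have

$$\int d^dr\,P\,\varphi(V)=c_P\int_0^\infty dv\,v^{s-1}\varphi(v),\qquad s=k+\frac{d-2n}{p},$$

and $s>0$ whenever $P\neq0$. The term (2.2) contributes $(-1)^kc_PB(s,u)$ to $a_n$ and $c_PB(s,1-s-u)$ to $b_n$. The second integral converges for $n\ge(d+3)/2$, since then $s+u<1$.

Because $u$ is a half-integer, the reflection formula gives

$$(-1)^k\frac{B(s,u)}{B(s,1-s-u)}=(-1)^k\frac{\sin\pi(s+u)}{\sin\pi u}=(-1)^k\cos\pi s=\cos\frac{\pi(2n-d)}p .$$

This ratio is the same for every term. Hence

$$a_n=\cos\frac{\pi(2n-d)}{p}\;b_n,\qquad n\ge\frac{d+3}2,\tag{2.3}$$

for any values of the low-energy constants.

The zeros of the cosine reproduce the beta-function zeros found in [6], now for arbitrary local operators and anisotropic homogeneous traps. An analogous trigonometric factor relates the Bohr–Sommerfeld series of a homogeneous oscillator to the expansion of its spectral determinant [7].

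## 3 Finite-frequency WKB

### 3.1 Radial channels

We set $d=3$ and $p\ge4$, and work in the inverted trap $\mu=1+\rho^p$, which is gapped at every real radius $\rho$. Write

$$\Omega=-\frac1\pi\int_0^\infty d\omega\sum_l(2l+1)\log\big|\det(i\omega-B_l)\big|,\qquad \Lambda=\epsilon^2(l+\tfrac12)^2 .\tag{3.1}$$

The divergences of this expression affect only orders $n<3$.

At leading order the radial momenta are $\pm k_\pm$, where

$$k_\pm^2=K\pm iD,\qquad K=\mu-\frac\Lambda{\rho^2},\qquad D=\sqrt{y^2\mu^2+\omega^2},$$

and $\operatorname{Re}k_\pm>0$ for real $\rho$. We will use $Z=\sqrt{1+y^2}$ and

$$R=k_+k_-=\sqrt{K^2+D^2},\qquad f=-i(k_+-k_-)=\sqrt{2(R-K)}=\frac{2D}{\sqrt{2(K+R)}} .\tag{3.2}$$

The determinant measures the joint growth of the two growing solutions. Their exponents are $-ik_+/\epsilon$ and $ik_-/\epsilon$, so

$$\log|\det|\sim\frac1\epsilon\int f\,d\rho+\sum_{n\ge1}v_n(\omega,\Lambda)\,\epsilon^{2n-1}.\tag{3.3}$$

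### 3.2 Trajectories

The particle and hole branches meet where $D=0$. We take the Andreev point

$$\rho_A=\left(\frac{i\omega}y-1\right)^{1/p},\qquad \arg\rho_A=\frac\psi p,\qquad\psi=\pi-\arctan\frac\omega y ,$$

together with its conjugate, and define the real action

$$S(\omega,\Lambda)=-i\int_{\bar\rho_A}^{\rho_A}f\,d\rho .\tag{3.4}$$

The contour runs radially outward from $\bar\rho_A$, follows a large arc across the positive axis, and returns radially to $\rho_A$. At $\omega=\Lambda=0$ we have $f=2\kappa\sqrt\mu$, and so $S(0,0)=A_p^{(0)}$.

Since $f$ vanishes at the endpoints, we may differentiate under the integral, using $\partial_\Lambda f=f/(2R\rho^2)$ and $\partial_{\omega^2}f=1/(2fR)$. Both decay fast enough for the arc to drop out. This leaves

$$\frac{\partial S}{\partial\Lambda}=-\operatorname{Im}\int_{\rho_A}^\infty\frac{f\,d\rho}{R\rho^2},\qquad \frac{\partial S}{\partial\omega^2}=-\operatorname{Im}\int_{\rho_A}^\infty\frac{d\rho}{fR}.\tag{3.5}$$

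#### 3.2.1 Angular momentum

Let $\omega>0$. On the radial ray, $\mu=i\omega/y+xe^{i\psi}$ with $x>0$. Put $m=\arg\mu$ and $\chi=\arg D$. From $D^2=y^2\mu^2+\omega^2=y^2xe^{i\psi}(\mu+i\omega/y)$ we read off

$$\frac\pi2<m<\chi<\frac{m+\psi}2<\pi .$$

The centrifugal term $-\Lambda/\rho^2$ has argument $\pi-2\psi/p$. This also lies in $(\pi/2,\pi)$, because $p\ge4$.

Consider the smallest sector containing the three directions $m$, $\chi$ and $\pi-2\psi/p$. It contains $K$ and $D$, and its opening is less than $\pi/2$. Hence $R$ and $K+R$ are nonzero and lie in the same sector. In particular, no other turning point meets the contour.

By (3.2), the first integrand in (3.5) has phase

$$\Phi=\chi-\frac\psi p-\frac32\eta$$

for some direction $\eta$ in the sector. Since $\Phi$ is linear in $\eta$, it suffices to check three cases:

$$\begin{aligned}
\eta=m:&\qquad -\pi<-\tfrac m2-\tfrac\psi p<\Phi<\tfrac\psi2-m<0,\\
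\eta=\chi:&\qquad -\pi<\Phi=-\tfrac\chi2-\tfrac\psi p<0,\\
\eta=\pi-\tfrac{2\psi}p:&\qquad -\pi<\Phi=\chi-\tfrac{3\pi}2+\tfrac{2\psi}p<-\tfrac\pi2+\tfrac{2\pi}p\le0 .
\end{aligned}$$

The integrand therefore has negative imaginary part everywhere, and

$$\partial S/\partial\Lambda>0\qquad(\omega>0,\ \Lambda\ge0).\tag{3.6}$$

By continuity $S(0,\Lambda)$ is nondecreasing. At the origin, (3.5) gives

$$S_\Lambda(0,0)=\frac{2\kappa}{pZ}B\!\left(\tfrac12+\tfrac1p,\tfrac12\right)\cos\frac\pi p>0 .\tag{3.7}$$

So the minimum of $S$ has zero angular momentum. For this family of orbits, that proves the assumption made in [6].

#### 3.2.2 Frequency

At $\Lambda=0$ we have $R^2=Z^2\mu^2+\omega^2$, and the ray can be rotated to $\mu=it$ with $t>t_0=\omega/y$. Define

$$\alpha=1-\frac1p,\qquad\gamma=\frac\pi4-\frac\pi p,\qquad v^2=y^2-\frac{\omega^2}{t^2},\qquad\theta=\arctan t .$$

On the new ray,

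$$R=it\sqrt{1+v^2},\qquad f^2=2it\big(\sqrt{1+v^2}-1\big),\qquad d\rho=-\frac ip\,e^{i\pi/p}(1-it)^{-\alpha}dt .$$

The second formula in (3.5) becomes

$$\frac{\partial S}{\partial\omega^2}=\frac1p\int_{t_0}^\infty\frac{dt}{t^{3/2}}\,w\,g(t),\tag{3.8}$$

with

$$w=\Big[2(1+v^2)\big(\sqrt{1+v^2}-1\big)\Big]^{-1/2},\qquad g=\operatorname{Im}\big[e^{-i\gamma}(1-it)^{-\alpha}\big]=\cos^\alpha\!\theta\,\sin(\alpha\theta-\gamma).$$

The weight $w$ is a positive, decreasing function of $t/\omega$.

For $p=4$ we have $\gamma=0$ and $g>0$. The action increases with $\omega$, and $\omega_*=0$.

For $p>4$, the function $g$ is negative below $t_\gamma=\tan(\gamma/\alpha)<1$ and positive above it. Consider

$$I(\omega)=p\sqrt\omega\,\frac{\partial S}{\partial\omega^2}=\int_{1/y}^\infty\frac{du}{u^{3/2}}\,w\,g(\omega u).$$

Since $g(0)=-\sin\gamma$, we have $I(0)<0$. **The action initially decreases with frequency.** For $\omega\ge yt_\gamma$ we have $I>0$, so $I$ has a zero in $(0,y)$.

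To show that this zero is unique and simple, write

$$\sqrt\omega\,I'(\omega)=\int_{t_0}^\infty w\,dH,\qquad H(T)=\int_{t_0}^T\frac{g'(t)}{\sqrt t}\,dt .$$

At a zero of $I$ we must have $t_0<t_\gamma$, and so $g(t_0)<0$. Using $I=0$ and the monotonicity of $w$,

$$w(t_\gamma)\int_{t_0}^\infty\frac{g\,dt}{t^{3/2}}=\int_{t_0}^\infty\big(w(t_\gamma)-w\big)\frac{g\,dt}{t^{3/2}}>0 .$$

It follows that

$$H(\infty)=-\frac{g(t_0)}{\sqrt{t_0}}+\frac12\int_{t_0}^\infty\frac{g\,dt}{t^{3/2}}>0 .$$

The derivative $g'=\alpha\cos^{\alpha+1}\!\theta\,\cos\big((\alpha+1)\theta-\gamma\big)$ is positive at $t_0$ and changes sign once. Thus $H$ rises from zero and then falls to a positive limit, so $H>0$ throughout.

Now integrate by parts. The lower boundary term vanishes because $w=O((t-t_0)^{-1/2})$, and

$$\sqrt\omega\,I'=w(\infty)H(\infty)-\int H\,dw>0 .$$

Every zero of $I$ is therefore a simple upward crossing, and there can be only one. It is a nondegenerate minimum $\omega_*\in(0,y)$. Together with (3.6), this proves (1.4).

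It is instructive to see why this orbit does not appear in the heat-kernel analysis of [6]. There the exponent is $E^2T+S$, with $T$ the proper time, and stationarity in $T$ imposes $E=0$. However, the period of the orbit is $T=\partial S/\partial\omega^2$, which vanishes at $\omega_*$. The minimizing orbit thus lies at the endpoint $T=0$ of the proper-time integral, where stationarity in $T$ is not required.

#### 3.2.3 The Stokes segment

For the cycle to contribute to (3.3), its turning points must be joined by a curve on which $f\,d\rho$ has constant phase, and this curve must cross the real axis. We verify this for $\Lambda=0$ and $0<\omega<y$. The curve then persists for small $\Lambda$.

Inverting (3.2) gives

$$\mu(f)=\frac{f^2+\sqrt{Z^2f^4-4y^2\omega^2}}{2y^2}.\tag{3.9}$$

As $f$ increases through positive values, $\mu$ follows a quarter ellipse from $i\omega/y$ to $\omega/(yZ)$, and then the real axis. Let $U$ be the part of the first quadrant outside this ellipse, and let $W=\int_0^\rho f\,d\rho$. The harmonic function $\operatorname{Re}W$ has no critical point in $U$, and it tends to $+\infty$ at infinity.

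We follow the boundary of $U$ from $i\infty$ to $+\infty$, using $\arg d\rho=\arg d\mu-\alpha\arg(\mu-1)$.

- On the imaginary axis, $\arg(f\,d\rho)=-\pi/4-\alpha\arg(\mu-1)$, so $\operatorname{Re}W$ decreases.
- On the ellipse, and on the real axis up to $\mu=1$, we have $f>0$ and $\arg d\mu\in[-\pi/2,0]$. Also $\arg(\mu-1)>\pi-\arctan(Z/y)>2\pi/3$. Again $\operatorname{Re}W$ decreases.
- For real $\mu>1$, it increases from zero to infinity.

Each positive level set is therefore one arc with two boundary endpoints, and the level set through $\rho_A$ ends on the positive $\rho$ axis. With its mirror image, it forms the required segment. The segment crosses the real axis once, and $f\,d\rho$ is imaginary along it.

A nonzero frequency splits each zero of the gap into two Andreev points. The partner of $\rho_A$ is its reflection in the ray $\arg\rho=\pi/p$. Integration by parts gives

$$W(\rho_A)=e^{i\pi/p}F,\qquad F=\int_0^{f|_{\mu=1}}\big(1-\mu(f)\big)^{1/p}df,\qquad\operatorname{Im}F<0 .\tag{3.10}$$

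Passing to the partner replaces $F$ by $\bar F$, which increases $\operatorname{Im}W$. Hence $S=2\operatorname{Im}W(\rho_A)$ has the smallest modulus among the four Andreev actions that merge at $\omega=0$.

### 3.3 The Stokes constant

#### 3.3.1 A fixed channel

The segment lies in $\operatorname{Re}\mu>0$. At $\Lambda=0$, a real value of $k_\pm^2$ forces $\operatorname{Re}\mu=k_\pm^2/Z^2$, so $\operatorname{Re}k_\pm>0$ all along it. Near the segment, the four-dimensional radial system therefore splits, order by order in $\epsilon$, into two blocks with exponents $\{ik_+,ik_-\}$ and $\{-ik_+,-ik_-\}$. Each block has one growing solution and two simple turning points.

We use the following result of exact WKB analysis [7,8,9]. When a Stokes segment joins two simple turning points, the WKB integral along a path crossing it once jumps by $\pm\log(1+X)$. Here $X$ is the exponentiated all-orders period around the segment. The jump can thus be computed in any model with the same period.

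We choose the Landau–Zener operator $-i\epsilon\tau_3\partial_x+x\tau_1$, whose spectrum is $0$ and $\pm\sqrt{2\epsilon j}$ for $j\ge1$. At energy $i\nu$ its action is $\pi\nu^2$, which we equate to $S$.

The periods also agree at order $\epsilon^0$. In both problems the leading amplitude is $D^{-1/2}$ times a normalized eigenvector with mixing angle determined by $\sigma/D$. In the model, $\sigma=x$ and $D^2=x^2+\nu^2$. The extra BdG factor $k_\pm^{-1/2}$ has no monodromy, since $\operatorname{Re}k_\pm>0$.

The model determinant is

$$\nu\prod_{j\ge1}(\nu^2+2\epsilon j)\ \propto\ \frac{\sqrt z}{\Gamma(1+z)},\qquad z=\frac{S}{2\pi\epsilon}.$$

By Stirling's series, its logarithm contains the terms

$$-\frac{B_{2n}}{2n(2n-1)z^{2n-1}}\simeq\frac{(-1)^n}{\pi}\,\Gamma(2n-1)\left(\frac\epsilon S\right)^{2n-1},$$

where $B_{2n}$ are the Bernoulli numbers. Adding the two blocks, the Andreev contribution to (3.3) is

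$$v_n\simeq\frac{2(-1)^n}{\pi}\,\frac{\Gamma(2n-1)}{S^{2n-1}} .\tag{3.11}$$

#### 3.3.2 The sum over channels

In (3.1) we replace $\sum_l(2l+1)$ by $\epsilon^{-2}\int d\Lambda$. This gives

$$b_n\simeq(-1)^{n+1}\frac{2}{\pi^2}\,\Gamma(2n-1)\int_0^\infty d\omega\int_0^\infty\frac{d\Lambda}{S(\omega,\Lambda)^{2n-1}} .\tag{3.12}$$

Only a neighborhood of the minimum matters at large $n$. There the Euler–Maclaurin corrections are of relative order $1/n$. The centrifugal turning points near the origin add only the Stirling series of a background-independent normalization, which cancels against the vacuum.

The $\Lambda$ integral gives a factor $A_p/(2nS_\Lambda)$. The frequency integral gives $\nu_p\sqrt{\pi A_p/(nS_{\omega\omega})}$, with $\nu_4=\frac12$ because the quartic minimum is at the endpoint. Finally, $\Gamma(2n-1)(2n)^{-3/2}\simeq\Gamma(2n-\frac52)$. Combining these factors with (1.3) yields (1.5).

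#### 3.3.3 The edge layer and the self-consistent gap

The two-level reduction fails for $\omega\lesssim\epsilon^{2/3}$. In that range the Andreev point, the ordinary turning points and the zero of the gap merge into the coupled Airy problem of the edge [6,10]. By scaling, the Stokes multiplier there is a function of $\omega/\epsilon^{2/3}$.

Order $n$ probes $|\epsilon|\sim1/n$, so this layer occupies a frequency window of width $n^{-2/3}$. Its contribution to $b_n$ is of order

$$\Gamma(2n-\tfrac83)\,\big(A_p^{(0)}\big)^{-2n}.\tag{3.13}$$

For $p>4$ this is exponentially smaller than (1.5). For $p=4$ the dominant window has the larger width $n^{-1/2}$, and (3.13) is a relative correction of order $n^{-1/6}$.

It remains to justify using $\sigma=y\mu$. Outside the layer, each fixed gradient correction to $\sigma$ is analytic near the segment. It shifts $z$ by an amount that vanishes with $\epsilon$, and so leaves (1.5) unchanged.

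The late terms of the gap series correspond to an exponentially small shift $\delta\sigma(\rho)$. Because $\Omega$ is stationary, this shift enters only at second order. Its source is an integral over channels of half-cycles $\exp[-(W(\rho_A)-W(\rho))/\epsilon]$, with $\epsilon$ imaginary on the Stokes ray. Unlike the full cycle, a half-cycle carries a phase. For $\Lambda=0$ and real $\rho$, the calculation leading to (3.8) gives

$$\frac{\partial}{\partial\omega^2}\operatorname{Re}\big[W(\rho_A)-W(\rho)\big]=\int_\rho^\infty\frac{d\rho'}{2fR}+\frac1{2p}\int_{t_0}^\infty\frac{dt}{t^{3/2}}\,w\cos^\alpha\!\theta\,\cos(\alpha\theta-\gamma)>0 .$$

The phase is never stationary for $\omega>0$. The leading $\delta\sigma$ therefore comes from the endpoint $\omega=0$ and belongs with the subleading contribution (3.13).

## 4 Examples

We use $y=1.1622006$, $Z=1.5332026$ and $\kappa=0.5163345$. All data below are obtained by arithmetic on Table 1 of [6]; no new perturbative coefficients have been computed. We normalize them as

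$$\hat b_n^{(p)}=\frac{|b_n|\,\big(A_p^{(0)}\big)^{2n}}{\Gamma(2n-\frac52)} .$$

### 4.1 $V(r)=r^2$

The cosine in (2.3) vanishes for every $n$. This recovers the termination of the harmonic series found in [6].

### 4.2 $V(r)=r^4$

Put $G=\Gamma(\frac14)/\Gamma(\frac34)$. Equations (1.1), (3.7) and (3.8) give

$$A_4=\frac{\sqrt{2\pi}\,\kappa G}3=1.27643,\qquad S_\Lambda=\frac{\sqrt{2\pi}\,\kappa}{ZG},\qquad S_{\omega\omega}=\frac{3A_4}{16Z\kappa^2}.$$

Then (1.5) reads

$$a_n\simeq C_4\cos\Big(\frac{\pi n}2-\frac\pi4\Big)\frac{\Gamma(2n-\frac52)}{A_4^{2n}},\qquad C_4=\frac{8\kappa^2Z^{3/2}G^3}{9\sqrt3\,\pi}=2.141 .\tag{4.1}$$

The fits in [6] gave $-2.529\pm0.059$ for the shift and $(45.03\pm0.05)^\circ$ for the phase offset. Both agree with (4.1), as does the sign of every tabulated coefficient with $n\ge3$.

The normalized coefficients fall from $\hat b_8^{(4)}=4.09$ to $\hat b_{22}^{(4)}=2.25$, and are still decreasing. The fit in [6], which has no $n^{-1/6}$ term, gives the amplitude $1.82$. Since $n^{-1/6}\approx0.6$ at the last available order, the data test $C_4$ only to about 20%.

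### 4.3 $V(r)=r^6$

From Appendix A,

$$S(\omega,0)=0.940497-0.11298\,\omega^{3/2}+0.25566\,\omega^2-0.05406\,\omega^{5/2}+0.01437\,\omega^{7/2}-0.05499\,\omega^4+0.01819\,\omega^{9/2}+\cdots$$

The minimum is at $\omega_*=0.135$, where $S_{\omega\omega}=0.203$ and $S_\Lambda=0.2254$. Therefore

$$a_n\simeq4.28\,\sin\frac{2\pi n}3\;\frac{\Gamma(2n-\frac52)}{(0.93919)^{2n}} .\tag{4.2}$$

There is no non-oscillating term. This explains the absence of a leading singularity on the real Borel axis, which [6] inferred from the data.

The known coefficients are not yet in the regime of (4.2). The Gaussian in (3.12) extends to $\omega=0$ until $n$ is a few hundred. Cutting it off there gives a rough finite-$n$ estimate with no free parameter:

$$\frac{\hat b_n^{(6)}}{\hat b_n^{(4)}}\approx\frac{C_6}{C_4}\left(\frac{A_6^{(0)}}{A_6}\right)^{2n}\frac{1+\operatorname{erf}(0.0629\sqrt n)}2 .\tag{4.3}$$

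Corrections common to the two traps cancel in this ratio.

| $n$ | 8 | 11 | 14 | 17 | 20 |
|---|---|---|---|---|---|
| $\hat b_n^{(4)}$ | 4.093 | 3.110 | 2.688 | 2.460 | 2.317 |
| $\hat b_n^{(6)}$ | 4.785 | 3.811 | 3.451 | 3.289 | 3.213 |
| ratio | 1.17 | 1.23 | 1.28 | 1.34 | 1.39 |
| Eq. (4.3) | 1.22 | 1.27 | 1.31 | 1.35 | 1.38 |

The estimate reproduces the size of the ratio and most of its growth. A fit would absorb this growth into the shift of the factorial. This is consistent with the sextic shift $-2.177$ found in [6], which lies well above the quartic one.

The same fit gave $A=0.94066\pm0.00023$, apparently excluding our value. That error, however, refers to a fixed fitting window. Solving the same ansatz on $n=8,11,14,17$ gives $A\approx0.941$, while $n=11,14,17,20$ gives $A\approx0.940$. The drift is comparable to $A_6^{(0)}-A_6=0.0013$, so the fit cannot separate the two actions.

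### 4.4 $V(r)=r^8$

The effect is larger for the octic trap. Appendix A gives $\omega_*\approx0.26$ and $A_8=0.7320$, against $A_8^{(0)}=0.7357$. The relative shift is almost four times the sextic one, which makes this trap a better candidate for a direct numerical test.

## 5 Optimal truncation and fixed charge

By (1.5), the envelope of $|a_n|\epsilon^{2n}$ is smallest when $(\log\Gamma)'(2n-\frac52)=\log(A_p/\epsilon)$. Since $(\log\Gamma)'(x)=\log(x-\frac12)+O(x^{-2})$,

$$N_{\rm opt}=\frac{A_p}{2\epsilon}+\frac32+o(1).\tag{5.1}$$

The constant accounts for the offsets observed in [6].

| $\epsilon=0.04,\ 0.05,\ 0.07$ | $p=4$ | $p=6$ |
|---|---|---|
| estimate of [6] | 16.0, 12.8, 9.1 | 11.8, 9.4, 6.7 |
| Eq. (5.1) | 17.5, 14.3, 10.6 | 13.2, 10.9, 8.2 |
| smallest nonzero term [6] | 18, 14, 11 | 13, 11, 8 |

At leading order the charge is $Q/N=(\frac52+\frac3p)|a_0|\,\epsilon^{-3}$. In terms of $Q$, (5.1) becomes $1.203\,(Q/N)^{1/3}+\frac32$ for the quartic trap and $0.826\,(Q/N)^{1/3}+\frac32$ for the sextic trap.

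## 6 Conclusions

We have obtained the leading large-order behavior of the bulk grand potential, including its normalization, for all anharmonic traps $V=r^p$ with $p$ even. Andreev conversion is the mechanism, as proposed in [6], but the energy of the orbit must be found by minimizing its action. For $p>4$ the minimum moves to imaginary energy, and the leading Borel singularity moves closer to the origin.

The threshold $p=4$ comes from the angle $\gamma=\pi/4-\pi/p$ alone. The proof of (1.4) holds for any $y>0$, so the threshold does not depend on the large-$N$ value of the gap.

Two problems remain open. A mathematical proof of (1.5) would require control of the full Borel plane of the self-consistent series. The coefficient of the zero-frequency term (3.13) requires the Stokes data of the nonlinear edge problem, and would allow a precise test of $C_4$ with the existing coefficients.

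## A Small-frequency expansions

At $\Lambda=0$, both $S$ and $S_\Lambda$ are Mellin convolutions of a power of $1-\mu$ with a function homogeneous in $(\mu,\omega)$. Each expansion therefore has two parts.

The first comes from expanding $f$, or $f/R$, in $\omega^2$. The second comes from expanding the power of $1-\mu$ and using the following parametrization of (3.9):

$$\mu=i\omega\,\tau(u),\qquad f=(i\omega)^{1/2}f_0\,u,\qquad\tau=\frac{u^2/Z+\sqrt{1+u^4}}{y},\qquad f_0=\sqrt{\frac{2y}Z}.$$

All the integrals are beta functions, defined by analytic continuation (FP). With $(x)_k$ the rising factorial,

$$\begin{aligned}
S(\omega,0)={}&A_p^{(0)}\Big\{1+\big(1-\tfrac4{p^2}\big)\Big[e_1\omega^2-e_2\big(1-\tfrac2{3p}\big)\big(1-\tfrac2{5p}\big)\omega^4+\cdots\Big]\Big\}\\
&+\frac2p\sum_{k\ge0}\frac{(\alpha)_k}{k!}\,M_k\,\omega^{k+3/2}\sin\Big(\gamma-\frac{k\pi}2\Big),\\[6pt]
S_\Lambda(\omega,0)={}&S_\Lambda(0,0)\Big\{1+\big(e_1-\tfrac1{2Z^2}\big)\big(1+\tfrac2p\big)\big(1+\tfrac2{3p}\big)\omega^2+\cdots\Big\}\\
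&+\frac2p\sum_{k\ge0}\frac{(1+1/p)_k}{k!}\,N_k\,\omega^{k+1/2}\sin\Big(\gamma+\frac{k\pi}2\Big).
\end{aligned}$$

The coefficients are

$$e_1=\frac1{8Z\kappa^2}=0.305808,\qquad e_2=\frac{e_1}{4Z^2}+\frac{e_1^2}2=0.079282,$$

$$M_k=-\frac{f_0}{k+1}\,\mathrm{FP}\!\int_0^\infty\tau^{k+1}du=-1.30952,\ \ 0.20149,\ \ -0.21808,\ \ 0.07830,\ \ldots$$

$$N_k=\frac{f_0^3}{2y}\,\mathrm{FP}\!\int_0^\infty\frac{\tau^ku^2\,du}{\sqrt{1+u^4}}=-0.68038,\ \ -0.27854,\ \ -0.07292,\ \ldots$$

The term $\frac2pM_0\sin\gamma\;\omega^{3/2}$ vanishes at $p=4$ and is negative for $p>4$, in agreement with Section 3.2.2.
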